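\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\tg}{\tilde{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Constant $Q$-curvature on Einstein manifolds]{A short proof of uniqueness for conformal metrics with constant $Q$-curvature on closed Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
V\'etois proved that on a closed Einstein manifold of dimension $n\ge3$ with positive scalar curvature, other than the round sphere, every conformal metric with constant $Q$-curvature is a constant multiple of the Einstein metric. We give a short proof in which no tensor is differentiated. The Obata-type identities of the earlier proofs are replaced by the chain rule for $\Delta e^{au}$, used at three values of $a$.
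\end{abstract}

\maketitle

\section{Introduction and main result}\label{Sec1}

Let $(M,g)$ be a smooth, closed (compact, connected and without boundary) Riemannian manifold of dimension $n\ge3$, with scalar curvature $S_g$ and trace-free Ricci tensor $E_g$. Set $\Delta_g:=-\divergence_g\nabla$ and $J_g:=\frac{1}{2(n-1)}S_g$. In this notation, the $Q$-curvature of Branson~\cite{Bra} is
\begin{equation}\label{DefQ}
Q_g:=\Delta_gJ_g+c_nJ_g^2-\frac{2}{(n-2)^2}|E_g|_g^2,\qquad\text{where }c_n:=\frac{n^2-4}{2n}.
\end{equation}

The standard sphere carries a non-compact family of conformal metrics with the same constant $Q$-curvature (see Lin~\cite{Lin} for their classification). V\'etois~\cite{Vet} showed that no other Einstein manifold with positive scalar curvature behaves in this way. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[V\'etois]\label{Th1}
Let $(M,g)$ be a smooth, closed Einstein manifold of dimension $n\ge3$ with $S_g>0$. Assume that $(M,g)$ is not conformally diffeomorphic to the standard sphere. If a metric $\tg$ conformal to $g$ has constant $Q$-curvature, then $\tg=\lambda g$ for some constant $\lambda>0$.
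\end{theorem}

The model for this statement is the theorem of Obata~\cite{Oba2} on conformal metrics with constant scalar curvature.

\medskip
After rescaling, we may and do assume that $\Ric_g=(n-1)g$, so that $J_g=\frac n2$ and $Q_g=\frac{n(n^2-4)}{8}$. The $Q$-curvature of $\tg=e^{2u}g$ is given by the standard transformation law~\cite{Bra,Pan}
\begin{equation}\label{Law}
Q_{\tg}\,e^{\frac{n+4}{2}u}=
\begin{cases}
P_gu+Q_g&\text{if }n=4,\\[2pt]
\frac{2}{n-4}P_g\big(e^{\frac{n-4}{2}u}\big)&\text{if }n\ne4.
\end{cases}
\end{equation}
Here $P_g$ is the Paneitz--Branson operator. For our Einstein metric, it takes the well-known form (see for instance~\cite{Gov})
\begin{equation}\label{Factor}
P_g=\Delta_g^2+\frac{n^2-2n-4}{2}\Delta_g+\frac{n-4}{2}Q_g=L_{\frac{n-2}{2}}L_{\frac{n-4}{2}},
\end{equation}
where, for $a\in\mathbb{R}$, we write
$$L_a:=\Delta_g+a(n-1-a).$$

The earlier proofs of Theorem~\ref{Th1} start by deducing $S_{\tg}>0$ from \eqref{Law}, with a deformation argument of Gursky and Malchiodi~\cite{GurMal}. Their main step is then an integral identity involving $E_{\tg}$. V\'etois obtained such an identity by combining a dozen integrations by parts. Case~\cite{Case} and Li and Wei~\cite{LiWei} gave shorter, tensorial derivations; on $\mathbb{S}^4$, the identity goes back to Gursky~\cite{Gur}. The simplest previous argument that we know, and the closest to ours, is that of Wu~\cite[Sections~2 and~3]{Wu}, stated for $n\ge4$ and $S_{\tg}\ge0$. Wu evaluates \eqref{DefQ} at a minimum point of $S_{\tg}$ and integrates the divergence of a vector field built from $\nabla S_{\tg}$, $E_{\tg}$ and $S_{\tg}-\min S_{\tg}$. This divergence is computed from the Hessian equation for the conformal factor, the Bianchi identity, Obata's identity and an identity for the first Newton tensor.

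\smallskip
We keep Wu's idea of comparing the $Q$-curvature with the minimum of the scalar curvature, but we need none of these tensor identities. Our observation is that the chain rule expresses $L_ae^{au}$, for every $a$, in terms of $J_{\tg}$ and the single positive function $B:=e^{-2u}(1+|\nabla u|_g^2)$. Taking $a=\frac{n-4}{2}$, $\frac{n-2}{2}$ and $n-1$ gives at once
$$\int_MQ_{\tg}\,d\mu=\frac{n-2}{2}\int_MJ_{\tg}\,(J_{\tg}+B)\,d\mu\quad\text{and}\quad\int_MB\,d\mu=\frac2n\int_MJ_{\tg}\,d\mu,$$
where $d\mu:=e^{(n+1)u}dv_g$. It follows that the average of $Q_{\tg}$ is at least $c_n(\min J_{\tg})^2$, whereas $Q_{\tg}$ is at most this number at a minimum point of $J_{\tg}$. If $Q_{\tg}$ is constant, then equality must hold. The tensor $E_{\tg}$ enters the argument only through the sign of the last term in \eqref{DefQ}.

\smallskip
The minimum-point inequality also appears in Jiang, Li and Wang~\cite[Section~5]{JiaLiWan}. Lin and Wu~\cite[Section~4]{LinWu}, who prove the sixth-order analogue of Theorem~\ref{Th1}, use the corresponding factorization and a formula for $L_ae^{au}$ with $a=\frac{n-6}{2}$ to establish positivity of the scalar curvature. The tensor identities have applications that we do not recover here, namely to subcritical equations~\cite{LiWei,Vet} and to combinations of the $Q$- and $\sigma_2$-curvatures~\cite{Case,Wu}.

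\smallskip
Without the Einstein assumption, conformal metrics with constant $Q$-curvature are known to exist under various hypotheses; see Chang and Yang~\cite{ChaYan} and Djadli and Malchiodi~\cite{DjaMal} for $n=4$, Gursky and Malchiodi~\cite{GurMal} for $n\ge5$ and Hang and Yang~\cite{HanYan} for $n=3$. They need not be unique, as shown by Bettiol, Piccione and Sire~\cite{BetPicSir}.

\section{An extended version and proof of Theorem~\ref{Th1}}\label{Sec2}

Throughout this section, $(M,g)$ is a smooth, closed manifold of dimension $n\ge3$ with $\Ric_g=(n-1)g$. We prove the following estimate, in which the $Q$-curvature is allowed to vary. For $n\ge4$, it can also be extracted from~\cite[Proposition~2.2]{Wu} together with~\cite[Theorem~2.3]{Vet}; what is new here is the proof.

\begin{theorem}\label{Th2}
Let $u\in C^\infty(M)$ be such that $\tg:=e^{2u}g$ satisfies $Q_{\tg}>0$ in $M$. Set $m:=\min_MJ_{\tg}$ and $d\mu:=e^{(n+1)u}dv_g$. Then
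\begin{equation}\label{Main}
\min_MQ_{\tg}\le c_nm^2\le\frac{1}{\mu(M)}\int_MQ_{\tg}\,d\mu,
\end{equation}
and the second inequality is strict unless $J_{\tg}\equiv m$.
\end{theorem}

To pass from Theorem~\ref{Th2} to Theorem~\ref{Th1}, we use the same classical fact as the earlier proofs, due to Obata~\cite{Oba1,Oba2}: \emph{two conformal Einstein metrics on a closed manifold of dimension $n\ge3$ are constant multiples of each other, unless the manifold is conformally diffeomorphic to the standard sphere.}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Suppose that $\tg=e^{2u}g$ has constant $Q$-curvature. Integrating \eqref{Law} and using \eqref{Factor}, we find
$$Q_{\tg}\int_Me^{\frac{n+4}{2}u}dv_g=Q_g\int_Me^{\frac{n-4}{2}u}dv_g>0,$$
so Theorem~\ref{Th2} applies. The two ends of \eqref{Main} are equal, and therefore $J_{\tg}\equiv m$ and $Q_{\tg}=c_nm^2$. By \eqref{DefQ}, this forces $E_{\tg}\equiv0$. Thus $\tg$ is Einstein, and Obata's result gives $\tg=\lambda g$.
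\end{proof}

The following lemma contains the first inequality in \eqref{Main} and the sign of $m$. Part~(ii) is due to Gursky and Malchiodi~\cite[Theorem~2.2]{GurMal} (see also~\cite[Theorem~2.3]{Vet}). We use their path of metrics and, as in~\cite{LinWu}, avoid the strong maximum principle.

\begin{lemma}\label{Lem}
\textup{(i)} Every metric $h$ on $M$ satisfies $\min_MQ_h\le c_n(\min_MJ_h)^2$.

\textup{(ii)} If $\tg=e^{2u}g$ satisfies $Q_{\tg}>0$ in $M$, then $\min_MJ_{\tg}>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem}]
At a minimum point of $J_h$, we have $\Delta_hJ_h\le0$, hence $Q_h\le c_nJ_h^2$ by \eqref{DefQ}. This proves (i).

For (ii), join $g$ to $\tg$ by the metrics $g_t:=e^{2u_t}g$, $t\in[0,1]$, where $u_t:=tu$ if $n=4$ and $e^{\frac{n-4}{2}u_t}:=1-t+te^{\frac{n-4}{2}u}$ if $n\ne4$. Along this path, the right-hand side of \eqref{Law} is affine in $t$, so
$$Q_{g_t}e^{\frac{n+4}{2}u_t}=(1-t)Q_g+tQ_{\tg}\,e^{\frac{n+4}{2}u}>0.$$
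By (i), the continuous function $t\mapsto\min_MJ_{g_t}$ never vanishes. It is positive at $t=0$, and hence also at $t=1$.
\end{proof}

It remains to prove the second inequality in \eqref{Main}.

\begin{proof}[Proof of Theorem~\ref{Th2}]
Write $J:=J_{\tg}$ and $B:=e^{-2u}(1+|\nabla u|_g^2)>0$. The scalar curvature of $\tg$ is given by
$$e^{2u}J=\Delta_gu-\frac{n-2}{2}|\nabla u|_g^2+\frac n2.$$
Hence, for every $a\in\mathbb{R}$, the chain rule yields
\begin{equation}\label{Chain}
L_ae^{au}=ae^{au}\big(\Delta_gu-a|\nabla u|_g^2+n-1-a\big)=ae^{(a+2)u}\Big(J+\Big(\frac{n-2}{2}-a\Big)B\Big).
\end{equation}

First take $a=\frac{n-4}{2}$. By \eqref{Factor} and \eqref{Chain}, the law \eqref{Law} becomes
\begin{equation}\label{Second}
Q_{\tg}\,e^{\frac{n+4}{2}u}=L_{\frac{n-2}{2}}\big(e^{\frac n2u}(J+B)\big).
\end{equation}
This also holds for $n=4$, since then $e^{2u}(J+B)=\Delta_gu+3$ and $L_1(\Delta_gu+3)=P_gu+6=P_gu+Q_g$.

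Next take $a=\frac{n-2}{2}$, for which \eqref{Chain} reads $L_ae^{au}=\frac{n-2}{2}e^{\frac{n+2}{2}u}J$. Multiplying \eqref{Second} by $e^{au}$, integrating and using the self-adjointness of $L_a$, we get
\begin{equation}\label{Int1}
\int_MQ_{\tg}\,d\mu=\frac{n-2}{2}\int_MJ(J+B)\,d\mu.
\end{equation}

Finally take $a=n-1$. Then $L_a=\Delta_g$, so the integral of \eqref{Chain} vanishes, that is,
\begin{equation}\label{Int2}
\int_MB\,d\mu=\frac2n\int_MJ\,d\mu.
\end{equation}

By Lemma~\ref{Lem}, we have $J\ge m>0$, and in particular $J+B>0$. Therefore \eqref{Int1} and \eqref{Int2} give
$$\int_MQ_{\tg}\,d\mu\ge\frac{n-2}{2}\,m\int_M(J+B)\,d\mu=c_nm\int_MJ\,d\mu\ge c_nm^2\mu(M),$$
and the last inequality is strict unless $J\equiv m$. Together with Lemma~\ref{Lem}~(i), this proves Theorem~\ref{Th2}.
\end{proof}

\end{document}
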